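\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\par\medskip\textbf{#1} }
\newcommand{\pf}{\par\textit{Proof:} }
\numberwithin{equation}{section}

\begin{document}

\title[The freezing transition for arbitrary disorder]{Exact asymptotics of the freezing transition for arbitrary disorder, uniformly in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
We study the generating function of the partition function of a directed polymer on a tree. For Gaussian potentials and a fixed temperature, Webb proved that it approaches a traveling wave and located the wave up to a bounded error. We locate the wave up to a vanishing error for every density of potentials with a finite free energy. One explicit first moment equation gives the position at all temperatures, and the error is uniform across the freezing transition. The transition may be of first or second order, and nothing is assumed about the variance or the regularity of the tails. The main tools are a nonlinear ratio limit theorem and a Wiener--Hopf factorization along a curve.

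\section{Introduction}

The directed polymer of Derrida and Spohn \cite{DS} lives on a tree with branching number $K\geq2$ whose bonds carry independent potentials with a density $\rho$. If $\cZ(t)$ is the partition function of the paths of length $t$ at inverse temperature $\beta$, then $G_t(x)=\E\exp(-e^{-\beta x}\cZ(t))$ obeys
\begin{equation}\label{eq:DS}
G_{t+1}(x)=\int\rho(y)G_t(x+y)^K dy,\qquad G_0(x)=\exp(-e^{-\beta x}).
\end{equation}
Let $m^\beta(t)=G_t^{-1}(\frac12)$. For standard Gaussian potentials, Webb \cite{Webb} adapted the work of Bramson \cite{Bramson} on the KPP equation and showed that $G_t(x+m^\beta(t))$ converges uniformly to a traveling wave. The wave freezes at $\beta_c=\sqrt{2\log K}$, and
\begin{equation}\label{eq:Webb}
m^\beta(t)=\begin{cases}
(\frac\beta2+\frac{\log K}{\beta})t+O(1),&\beta<\beta_c,\\
\beta_ct-\frac1{2\beta_c}\log t+O(1),&\beta=\beta_c,\\
\beta_ct-\frac3{2\beta_c}\log t+O(1),&\beta>\beta_c.
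\end{cases}
\end{equation}

This has since been sharpened and extended, one regime and one class of potentials at a time. The classes are described by a tilted random walk, which we recall in Section 2. When this walk is centered with finite variance at $\beta_c$, the position is known up to $o(1)$. This is due to A\"id\'ekon \cite{Aidekon} for $\beta=\infty$, to A\"id\'ekon and Shi \cite{AS} for $\beta=\beta_c$, and to Madaule \cite{Madaule} for $\beta>\beta_c$. In the same class, Pain \cite{Pain} treated temperatures which approach the critical one, improving on \cite{AO}.

Outside this class the terms in \eqref{eq:Webb} change, and the results are partial. For walks attracted to a stable law, the case $\beta=\beta_c$ is treated in \cite{HLZ,BM}. If the walk has a drift, the transition is of first order. The case $\beta=\infty$ was then solved by Barral, Hu and Madaule \cite{BHM} for regularly varying densities, and by Chen and Hou \cite{CH} for certain stretched exponential tails. There are also results at $\beta=\infty$ which do not identify the position, such as convergence for log-concave densities \cite{Bachmann} and tightness \cite{BZ}.

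Our goal is one formula for $m^\beta(t)$ which holds for every $\rho$ and uniformly in $\beta$. We work with a general branching random walk. Each vertex independently has $N$ children, and the bonds leading to them carry real potentials $V_1,\dots,V_N$, which may depend on each other and on $N$. Let $V(\omega)$ be the sum of the potentials along a path $\omega$ from the root, and put
\[
\cZ_\beta(t)=\sum_{|\omega|=t}e^{-\beta V(\omega)},\qquad G^\beta_t(x)=\E\exp(-e^{-\beta x}\cZ_\beta(t)).
\]
We also set $G^\infty_t(x)=\Prob(\min_{|\omega|=t}V(\omega)\geq-x)$. In all cases $G^\beta_{t+1}(x)=\E\prod_iG^\beta_t(x+V_i)$. With $q$ the extinction probability, let $m^\beta(t)=\inf\{x:G_t^\beta(x)\geq\frac{1+q}2\}$. Write $\mu=\E\sum_i\delta_{V_i}$ and $\Lambda(\theta)=\log\int e^{-\theta y}\mu(dy)$. We assume the following.
\begin{itemize}
\item[(H1)] $1<\E N<\infty$, and $\mu$ is not carried by a set of the form $a+b\Z$.
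\item[(H2)] $\Lambda(\theta)/\theta$ attains a finite minimum over $\theta>0$, at a point $\beta_c$.
\item[(H3)] For some $\kappa\in(0,1]$, and for $\theta=0$ and $\theta=\beta_c$,
\[
\E\sum_ie^{-\theta V_i}\Big(\sum_{j\neq i}e^{-\theta V_j}\Big)^\kappa<\infty .
\]
\end{itemize}
Put $\alpha=\min(\beta,\beta_c)$ and $c(\beta)=\Lambda(\alpha)/\alpha$. The traveling wave $w_\beta$ is the increasing solution of
\begin{equation}\label{eq:wave}
w(x)=\E\prod_iw(x+V_i+c(\beta)),\qquad w(0)=\tfrac{1+q}2,\quad w(\infty)=1 .
\end{equation}
It does not depend on $\beta$ for $\beta\geq\beta_c$.

The position is expressed through $\mu$ alone. Let $\psi(y)=1$ for $y\leq0$ and $\psi(y)=(1+y)e^{-y}$ for $y>0$, and define
\begin{equation}\label{eq:ell}
U_t^\beta(x)=\int\psi(\beta(x+y))\,\mu^{*t}(dy),\qquad \ell^\beta(t)=\sup\{x:U^\beta_t(x)\geq t\}.
\end{equation}
For $\beta=\infty$ this is read as $U^\infty_t(x)=\mu^{*t}((-\infty,-x])$.

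\head{Theorem 1.1.} Assume (H1)--(H3). There is a continuous function $\cC:(0,\infty]\to\R$ such that for every $\beta_0>0$
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{\beta_0\leq\beta\leq\infty}\big|m^\beta(t)-\ell^\beta(t)-\cC(\beta)\big|=0 .
\end{equation}
Moreover, $G^\beta_t(x+m^\beta(t))\to w_\beta(x)$ uniformly in $x\in\R$ and $\beta\in[\beta_0,\infty]$.

For $N=K$ and independent potentials with density $\rho$, (H1) is automatic and (H3) follows from (H2). Since $\mu$ has no atoms, (H2) only says that $\int e^{-\theta y}\rho(y)dy<\infty$ for some $\theta>0$. We show in Section 7 that this is necessary. The solution of \eqref{eq:DS} is $G^\beta_t(x-\beta^{-1}\log K)^{1/K}$, so the theorem holds for \eqref{eq:DS} with another continuous $\cC$ and with a translate of $w_\beta^{1/K}$.

In the regular cases listed above, \eqref{eq:main} agrees with the known formulas. Several of those results allow infinitely many children or need less than (H3), and in these respects we do not contain them. What is new is the position up to $o(1)$ with no assumption on the tails of the tilted walk, and its uniformity in $\beta$ for such walks.

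The ballot theorem suggests the form of \eqref{eq:ell}. A path which starts at distance $y$ ahead of the front has weight $e^{-\beta y}$. If it ends at the front after $t$ steps, it should have stayed ahead with probability of order $y/t$. Addario-Berry and Reed \cite{ABR} used this factor $1/t$ at $\beta=\infty$. In our generality the front need not be close to a straight line, and no local limit theorem is available, so the proof takes another route.

Sections 2 and 3 prove convergence to the wave by means of a nonlinear version of the ratio limit theorems for random walks \cite{KO,Gerl}. Section 4 treats $\beta\leq\beta_c$ by a mass balance. In Section 5 we show that $\ell^\infty$ is superadditive up to a constant, which lets us perform Spitzer's factorization \cite{Spitzer} along this curve. The factors lie in weighted convolution algebras of the kind used in \cite{CNW}. In Section 6 we find the position for $\beta>\beta_c$ from the absence of a pole in a Laplace transform. The idea of locating a front by cancelling singularities of such a transform comes from the formal computations of Berestycki, Brunet and Derrida \cite{BBD}.

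\section{Tools for the proof: a tilted random walk and a ratio limit theorem}

Unless we say otherwise, limits are taken along an arbitrary sequence of pairs $(\beta,t)$ with $t\to\infty$ and $\beta\to\beta_*\in(0,\infty]$. Constants $C$ are uniform for $\beta$ near $\beta_*$, and $\alpha_*=\min(\beta_*,\beta_c)$. By compactness, Theorem 1.1 follows, with the continuity of $\cC$, from two statements. The first is that $G_t^\beta(\cdot+m^\beta(t))\to w_{\beta_*}$ uniformly. The second is that $m^\beta(t)-\ell^\beta(t)$ has a finite limit which depends only on $\beta_*$.

On $[0,\beta_c]$ the function $\Lambda(\theta)-c(\beta)\theta$ is continuous and strictly convex. It vanishes at $\alpha$ and is positive on $[0,\alpha)$. Let $S_t$ be the random walk whose step $\xi$ has the law
\[
\E\varphi(\xi)=\int\varphi(y+c(\beta))\,e^{-\alpha(y+c(\beta))}\mu(dy).
\]
Then $\E e^{\alpha\xi}=\E N$ and $\E e^{\epsilon\xi}>1$ for $0<\epsilon<\alpha$. Hence $\E\xi\geq0$, $\E|\xi|\leq C$, and $\limsup S_t=\infty$ almost surely.

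\head{Lemma 2.1.} $m^\beta(t)/t\to c(\beta_*)$.

\pf Consider $(\beta t)^{-1}\log\cZ_\beta(t)$, read as $-\min V(\omega)/t$ if $\beta=\infty$. For $\beta=\infty$ it tends to $c(\beta)$ almost surely on survival, by the Hammersley--Kingman--Biggins theorem \cite{B76}. The same holds for fixed $\beta<\beta_c$. Indeed, by \cite{B77} the martingale $e^{-t\Lambda(\beta)}\cZ_\beta(t)$ has a positive limit on survival if $\beta\Lambda'(\beta)<\Lambda(\beta)$ and $\E\cZ_\beta(1)\log^+\cZ_\beta(1)<\infty$. The first condition holds by strict convexity. The second holds because for small $\epsilon>0$
\[
\cZ_\beta(1)^{1+\epsilon}\leq\sum_ie^{-\beta V_i}\Big(e^{-\epsilon\beta V_i}+1+\Big(\sum_{j\neq i}e^{-\beta V_j}\Big)^\kappa\Big),
\]
and the expression in (H3) is convex in $\theta$, hence bounded on $[0,\beta_c]$.

As $\beta^{-1}\log\cZ_\beta(t)$ is nonincreasing in $\beta$ and $c$ is continuous, the convergence extends to our sequence. Finally, $G^\beta_t$ is the distribution function of $\beta^{-1}\log \cZ_\beta(t)$ plus $\beta^{-1}$ times an independent Gumbel variable. $\square$

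The next statement is Theorem 2.2 of Alsmeyer, Biggins and Meiners \cite{ABM}, together with their Proposition 2.1, for the weights $e^{-V_i-c(\beta)}$. Their hypotheses hold by (H1) and the sign of $\Lambda(\theta)-c(\beta)\theta$.

\head{Lemma 2.2.} Problem \eqref{eq:wave} has exactly one nondecreasing solution with values in $[0,1]$. It has the form $\E\exp(-e^{-\alpha x}W)$ with $W\geq0$ not identically zero, so it is strictly increasing.

We shall work with $u_t=1-G^\beta_t$. For $a\in[0,1]^N$ write
\[
f(a)=1-\prod_i(1-a_i)=\sum_ia_ik_i(a),\qquad k_i(a)=\int_0^1\prod_{j\neq i}(1-sa_j)\,ds .
\]
The recursion is $u_{t+1}(x)=\E f(a)$ with $a_i=u_t(x+V_i)$. The \emph{linear recursion} is obtained by replacing $k_i$ by $1$. The difference of the two right hand sides is
\[
\cR u(x)=\E\Big[\sum_ia_i-f(a)\Big]\geq0,\qquad a_i=u(x+V_i),
\]
and it is nondecreasing in $u$. Since $1-k_i(a)\leq\min(1,\sum_{j\ne i}a_j)$, (H3) gives, uniformly in $\theta\in[0,\beta_c]$ and $b\in\R$,
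\begin{equation}\label{eq:sink}
u(x)\leq e^{-\theta(x-b)}\ \text{for all }x\quad\Longrightarrow\quad\cR u(x)\leq C\min\big(1,e^{-(1+\kappa)\theta(x-b)}\big).
\end{equation}

In the next lemma $u$ is either $1-G^\beta$ or the solution $U^\infty$ of the linear recursion. In both cases $u_t$ is nonincreasing, and by induction
\[
v_t(x):=e^{\alpha x-t\Lambda(\alpha)}u_t(x)\leq1 .
\]
We call a sequence of points $(t,x)$ \emph{admissible} if $\log v_t(x)=o(t)$.

\head{Lemma 2.3.} Let $(t,x)$ be admissible, and fix $n\in\Z$ and $y\in\R$ with $y+nc(\beta_*)\geq0$. Then
\[
\liminf\frac{v_{t-n}(x+y)}{v_t(x)}\geq1 .
\]
If $y+nc(\beta_*)=0$, the ratio tends to $1$. For the linear recursion it tends to $1$ for all $n$ and $y$.

\pf Define a Markov chain on the points $(s,z)$ with $u_s(z)>0$. It jumps from $(s,z)$ to $(s-1,z')$, where the mean of $\varphi(z')$ is
\[
\frac1{u_s(z)}\E\sum_ia_ik_i(a)\varphi(z+V_i),\qquad a_i=u_{s-1}(z+V_i).
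\]
Let $(t-j,X_j)$ be the chain started at $(t,x)$. Put $\lambda=e^{\alpha_*y+n\Lambda(\alpha_*)}\geq1$ and
\[
Y(s,z)=\Big(1-\frac{\lambda u_{s-n}(z+y)}{u_s(z)}\Big)^+ .
\]
We must show that $Y(t,x)\to0$. As $f$ is increasing and the $k_i$ are decreasing,
\[
\lambda f(b)\geq\lambda f(b\wedge (a/\lambda))\geq\sum_i(\lambda b_i\wedge a_i)k_i(a).
\]
Thus $f(a)-\lambda f(b)\leq\sum_i(a_i-\lambda b_i)^+k_i(a)$, which says that $Y$ is a submartingale along the chain while $s\geq|n|$. In the linear case this is true for every $\lambda>0$.

Let $\nu(dy)=e^{-\alpha y-\Lambda(\alpha)}\mu(dy)$. These probability measures converge in total variation to the measure $\nu_*$ which corresponds to $\alpha_*$. Since $k_i\leq1$, the law $\pi_l$ of the displacement of the chain in $l$ steps from $(s,z)$ satisfies
\begin{equation}\label{eq:dom}
\pi_l\leq R_l\,\nu^{*l},\qquad R_l(\zeta)=v_{s-l}(z+\zeta)/v_s(z).
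\end{equation}
Hence $\int R_l^{-1}d\pi_l\leq1$ and
\begin{equation}\label{eq:cost}
I_l(s,z):=\int\log R_l\,d\pi_l\geq\int(\log R_l+R_l^{-1}-1)\,d\pi_l\geq0 .
\end{equation}
It follows that $I_l$ is nondecreasing in $l$, and that $\E\log v_{t-j}(X_j)\leq0$ is nondecreasing in $j$. Telescoping, for $l\leq t/4$,
\[
\sum_{j\leq t/2}\E I_l(t-j,X_j)\leq l\log(1/v_t(x)).
\]
The right side is $o(t)$ even if $l\to\infty$ slowly enough.

Suppose that $Y(t,x)\geq2\epsilon$ along a subsequence. Then $\Prob(Y(t-j,X_j)\geq\epsilon)\geq\epsilon$ for all $j\leq t/2$. So we can choose points $(s,z)$ with $s\geq t/2$, $Y(s,z)\geq\epsilon$ and $I_l(s,z)\to0$ for every $l$. At these points $R_l\to1$ in $\pi_l$-probability by \eqref{eq:cost}. By \eqref{eq:dom}, $\pi_l\to\nu_*^{*l}$ in total variation, so $R_l\to1$ in $\nu_*^{*l}$-probability too.

Let $d_l(\zeta)$ be the infimum of $b-\zeta$ over the points $b>\zeta$ of the support of $\mu^{*l}$. Since $e^{-\alpha\zeta}R_l(\zeta)$ is nonincreasing, $\liminf R_l(\zeta)\geq e^{-\alpha_*d_l(\zeta)}$ for every $\zeta$. The submartingale property over $l$ steps from $(s,z)$ now gives, for every $l>|n|$,
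\begin{equation}\label{eq:contra}
\epsilon\leq\int\big(1-e^{-\alpha_*d_{l+n}(\zeta+y)}\big)\nu_*^{*l}(d\zeta).
\end{equation}

Let $\eta>0$. By (H1), the support of $\mu$ contains points $b_1,\dots,b_p$ and $b'_1,\dots,b'_{p+n}$ with $\sum b_i'-\sum b_i\in(y+\eta,y+2\eta)$. Take $l$ independent steps of law $\nu_*$, with sum $\zeta$. With probability tending to one as $l\to\infty$, there are $p$ different steps within $\eta/p$ of $b_1,\dots,b_p$. Replacing them by the $b_i'$ shows that $d_{l+n}(\zeta+y)\leq3\eta$. So the right side of \eqref{eq:contra} tends to zero as $l\to\infty$, a contradiction.

The lower bound shows that $(t-n,x+y)$ is admissible. Applying it there with $(-n,-y)$ gives the last two claims. $\square$

\section{Convergence to the traveling wave}

In this section $m=m^\beta(t)$ and $c_*=c(\beta_*)$. If $(t,x)$ is admissible, then so is $(t,x+y)$ for each fixed $y$. This follows from monotonicity of $u_t$ for $y<0$ and from Lemma 2.3 for $y>0$.

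\head{Theorem 3.1.} $G_t^\beta(\cdot+m)\to w_{\beta_*}$ uniformly, and $m^\beta(t)-m^\beta(t-1)\to c_*$.

\pf By Lemma 2.1, $(t,m-1)$ is admissible. Pass to a subsequence along which $u_t(m+y)\to\bar u(y)$ for all $y$. The function $\bar u$ is nonincreasing, while $e^{\alpha_*y}\bar u(y)$ is nondecreasing by Lemma 2.3. So $\bar u$ is continuous and $\bar u(0)=\frac{1-q}2$.

The same lemma gives $u_{t-1}(m+y-c_*)\to\bar u(y)$. Hence $w=1-\bar u$ solves the equation in \eqref{eq:wave}. The limits $w(\pm\infty)$ are fixed points of $s\mapsto\E s^N$, so $w(-\infty)=q$ and $w(\infty)=1$. By Lemma 2.2, $w=w_{\beta_*}$. The convergence is uniform because the functions are monotone and $G^\beta_t(-\infty)\to q$. The last claim follows since $w$ is strictly increasing. $\square$

\head{Lemma 3.2.} For $0<\theta<\alpha_*$ there is a $C$ such that eventually $u_t(m+y)\leq Ce^{-\theta y}$ for all $y$.

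\pf Consider first an admissible sequence with $u_t(x)\to0$. Along a subsequence, $v_t(x+y)/v_t(x)\to\varphi(y)$ for all $y$. By Lemma 2.3, $\varphi$ is nondecreasing and $v_{t-1}(x+y-c_*)/v_t(x)\to\varphi(y)$. It is finite because $\varphi(y)\leq e^{\alpha_*y}$ for $y\geq0$. Since $f(a)\sim\sum a_i$ as $a\to0$, Fatou's lemma gives $\varphi(y)\geq\E\varphi(y+\xi)$, with $\xi$ taken at $\beta_*$. Stopping the walk when it first exceeds $1$, we get $1=\varphi(0)\geq\varphi(1)$.

So for each $\epsilon>0$ there is a $\delta>0$ such that eventually $v_t(x+1)\leq e^\epsilon v_t(x)$ whenever $u_t(x)\leq\delta$ and $v_t(x)\geq e^{-\delta t}$. By Theorem 3.1 the first condition holds for $x\geq m+C$. If the second fails, then $v_t(x+1)\leq e^{\alpha-\delta t}$. Iterating,
\[
v_t(m+y)\leq Ce^{\epsilon y}\max\big(e^{\alpha m-t\Lambda(\alpha)},e^{-\delta t}\big),\qquad y\geq0 .
\]
By Lemma 2.1 the first entry of the maximum is eventually the larger one. $\square$

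\section{The position for $\beta\leq\beta_c$}

Put
\[
\gamma(\beta)=\int e^{\beta x}\,\cR(1-w_\beta)(x+c(\beta))\,dx .
\]
This is positive, and it is finite by Lemma 3.2 and \eqref{eq:sink}.

\head{Theorem 4.1.} If $\beta\leq\beta_c$ along the sequence, then
\[
\ell^\beta(t)=c(\beta)t+\frac1\beta\log\frac{\beta\,\E S_t^+}{t}+o(1),\qquad m^\beta(t)-\ell^\beta(t)\to-\frac{\log(\beta_*\gamma(\beta_*))}{\beta_*}.
\]

\pf Replacing $V_i$ by $V_i+c(\beta)$, we may take $c(\beta)=0$. The shift converges, so all estimates stay uniform. Then
\begin{equation}\label{eq:v}
v_t(x)=\E v_{t-1}(x+\xi)-g_t(x),\qquad g_t(x)=e^{\beta x}\cR u_{t-1}(x).
\end{equation}
By Jensen's inequality $u_1\leq u_0$. Hence $u_t$ and $a_t=\int g_t$ are nonincreasing in $t$. The function $v_0$ increases from $0$ to $1$, with $1-v_0(x)\leq e^{-\kappa\beta x}$, and $v_t(x)\leq e^{\beta x}$. Iterating and integrating \eqref{eq:v}, we get
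\begin{equation}\label{eq:mass}
\sum_{s=1}^ta_s=\int\big(\E v_0(x+S_t)-v_t(x)\big)dx=t\,\E\xi+\int_0^\infty(1-v_t)+O(1).
\end{equation}

Let $M_t=-\min_{0\leq j\leq t}S_j$ and $R>0$. We iterate \eqref{eq:v} until $x+S_j$ falls below $-R$ for a lower bound, and below $R$ for an upper bound. As $0\leq g_s(x)\leq Ce^{-\kappa\beta x}$ by \eqref{eq:sink}, this gives
\begin{align*}
1-v_t(x)&\geq(1-e^{-\beta R})\,\Prob(M_t>x+R),\\
1-v_t(x)&\leq\Prob(M_t>x-R)+C\sum_{j=0}^t\E\big[e^{-\kappa\beta(x+S_j)};\,x+S_j\geq R\big].
\end{align*}
With $R=(\kappa\beta)^{-1}\log t$ we obtain $\int_0^\infty(1-v_t)=\E M_t+O(\log t)$. Kac's formula (see \cite{Spitzer}) states that $\E M_t=\sum_{s=1}^t\E S_s^-/s$. So with $b_s=\E S_s^+/s$, \eqref{eq:mass} becomes
\[
\sum_{s=1}^ta_s=\sum_{s=1}^tb_s+O(\log t).
\]

By Jensen's inequality $b_s$ is nonincreasing and $sb_s$ is nondecreasing, so $b_s\sim b_t$ when $s\sim t$. The concentration inequality $\sup_x\Prob(S_t\in[x,x+1])\leq Ct^{-1/2}$ (see \cite{Petrov}) holds uniformly, as the law of $\xi$ has a nondegenerate limit. Hence $tb_t\geq\frac12\E|S_t|\geq C^{-1}\sqrt t$. Summing over the $\lfloor t^{3/4}\rfloor$ indices before $t$ and over those after $t$, and using the monotonicity of $a_s$, we find $a_t\sim b_t$.

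On the other hand, $a_t\sim\gamma(\beta_*)e^{\beta m^\beta(t)}$ by Theorem 3.1, Lemma 3.2, \eqref{eq:sink} and dominated convergence. Finally,
\[
U_t^\beta(x)=e^{-\beta x}\,\E\big[e^{\beta(x+S_t)}\psi(\beta(x+S_t))\big]=e^{-\beta x}\big(\beta tb_t+O(1+|x|)\big).
\]
For $x=\beta^{-1}\log(\beta b_t)+y$ with $y$ fixed, this is asymptotic to $te^{-\beta y}$. Both claims follow. $\square$

\section{A Wiener--Hopf factorization along the front}

In this section and the next we replace $V_i$ by $\beta_cV_i+\Lambda(\beta_c)$. This changes $m^\beta$ and $\ell^\beta$ in the same way, and it makes $\beta_c=1$, $\Lambda(1)=0$ and $\Lambda\geq0$. Let $\sigma$ be the image of $\mu$ under $y\mapsto-y$, and let $\sigma_t=\sigma^{*t}$ and $U_t(x)=U_t^\infty(x)=\sigma_t([x,\infty))$. Since $\Lambda\geq0$, the measure $\sigma$ charges $(0,\infty)$, so $U_t(0)>0$. For finite $\beta$, \eqref{eq:ell} reads
\begin{equation}\label{eq:Ubeta}
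U^\beta_t(x)=\beta^2\int_0^\infty ye^{-\beta y}U_t(x-y)\,dy .
\end{equation}

We record a consequence of Lemma 2.3. For each $\epsilon>0$ there is a $\delta>0$ such that for large $t$ and all $x,y$
\begin{equation}\label{eq:potter}
P_t(x+y)\leq Ce^{\epsilon|y|}P_t(x),\qquad\text{where } P_t(x)=\max(e^xU_t(x),e^{-\delta t}).
\end{equation}
Indeed, the lemma gives this with $C=1$ for $y=\pm1$, and monotonicity of $U_t$ handles fractional $y$.

\head{Lemma 5.1.} There are numbers $\ell_t\leq0$ with $\ell_0=0$ and $\ell_{t+1}-\ell_t\to0$, and a constant $c_0>0$, such that for all $t,n,s\geq0$, $x,y\in\R$ and $\epsilon>0$
\begin{gather}
\lim_{t\to\infty}t^{-1}U_t(\ell_t+y)=c_0e^{-y},\qquad U_t(\ell_t+y)\leq C_\epsilon(t+1)e^{-y+\epsilon|y|},\label{eq:a}\\
(n+1)(1+n\wedge s)^{1/2}\,U_s(x)\leq C\,U_{n+s}(x+\ell_n),\label{eq:b}\\
\ell_{n+s}\geq\ell_n+\ell_s+\tfrac43\log(1+n\wedge s).\label{eq:c}
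\end{gather}

\pf Begin with $\ell_t=\ell^\infty(t)$ for large $t$, and $\ell_t=0$ for the remaining $t$. We have $\ell_t\leq0$ because $U_t(x)\leq e^{-x}$. By Cram\'er's theorem,
\[
t^{-1}\log U_t(-\epsilon t)\to\inf_{\theta\geq0}(\Lambda(\theta)+\epsilon\theta)>0 .
\]
Hence $\ell_t=o(t)$ and $(t,\ell_t)$ is admissible. Lemma 2.3 gives $U_{t-n}(\ell_t+y)/t\to e^{-y}$ for all $n$ and $y$. This and \eqref{eq:potter} prove \eqref{eq:a} and $\ell_{t+1}-\ell_t\to0$.

Put $j=n\wedge s$. For bounded $j$, \eqref{eq:b} follows from $U_n(\ell_n)U_s(x)\leq U_{n+s}(x+\ell_n)$. For large $j$, let $Y$ be a random walk with steps $\zeta_i$ of law $\sigma/\E N$, and consider the independent events
\[
E_1=\{Y_n\in[\ell_n,\ell_n+1)\},\qquad E_2=\{Y_{n+s}-Y_n\in[x,x+1)\}.
\]
Given $E_1$, the density of $\zeta_1$ with respect to $\sigma$ tends to $e^y$ as $n\to\infty$. So its law converges to a nondegenerate one, and there are $\eta,p>0$ with $\Prob(|\zeta_1-b|\geq\eta\mid E_1)\geq2p$ for all $b$ and all large $n$. Let $E_3$ be the event that $|\zeta_i-\zeta_{n+i}|\geq\eta$ for at least $pj$ indices $i\leq j$. Given $E_1\cap E_2$, the mean number of such indices is at least $2pj$, so $\Prob(E_3\mid E_1\cap E_2)\geq p$.

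Now condition only on the unordered pairs $\{\zeta_i,\zeta_{n+i}\}$, $i\leq j$, and on the other steps. This determines $E_3$ and $Y_{n+s}$, while the orders within the pairs are independent and uniform. By Erd\H{o}s's inequality \cite{Erdos}, a sum of at least $pj$ numbers of modulus at least $\eta/2$, with independent uniform signs, lies in a given unit interval with probability at most $Cj^{-1/2}$. Therefore
\[
p\,\Prob(E_1)\Prob(E_2)\leq Cj^{-1/2}\,\Prob\big(Y_{n+s}\in[x+\ell_n,x+\ell_n+2)\big).
\]
Multiplying by $(\E N)^{n+s}$ and summing over $x,x+1,\dots$ proves \eqref{eq:b}.

Take $x=\ell_s$ in \eqref{eq:b} and $\epsilon=\frac18$ in \eqref{eq:a}. For $\Delta=\ell_{n+s}-\ell_n-\ell_s$ we get $(1+j)^{3/2}\leq Ce^{\Delta+|\Delta|/8}$, so $\Delta\geq\frac43\log(1+j)-C_0$ for some $C_0\geq0$. Subtracting $C_0$ from every $\ell_t$ with $t\geq1$ gives \eqref{eq:c} and preserves the other claims. $\square$

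Letting $n\to\infty$ in \eqref{eq:c} gives $\ell_s\leq-\frac43\log(1+s)$. So $\sum_se^{\theta\ell_s}<\infty$ for $\theta>\frac34$.

We use formal power series $F=\sum_{t\geq0}z^tF_t$ whose coefficients are signed measures or functions on $\R$, multiplied by convolution. For a real sequence $h$, put
\[
\hat F_t(\theta)=\int e^{\theta x}F_t(dx),\qquad\|F\|_{\theta,h}=\sup_te^{-\theta h_t}\int e^{\theta x}|F_t|(dx).
\]
A bound on this norm at two values of $\theta$ gives a uniform bound at all values between them. Suppose that
\begin{equation}\label{eq:h}
h_{n+s}\geq\ell_n+h_s+\tfrac43\log(1+n\wedge s)-C\qquad(n,s\geq0),
\end{equation}
as is the case for $h=\ell$. Then the term $F_n*F'_{t-n}$ contributes at most
\[
C(1+n\wedge(t-n))^{-4\theta/3}\|F\|_{\theta,\ell}\|F'\|_{\theta,h}
\]
to the norm of $FF'$. For $\theta>\frac34$ this gives
\begin{equation}\label{eq:algebra}
\|FF'\|_{\theta,h}\leq C_\theta\|F\|_{\theta,\ell}\|F'\|_{\theta,h}.
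\end{equation}
It also lets us compute the limit of $e^{-\theta h_t}\widehat{(FF')}_t(\theta)$ \emph{termwise}, by adding the limits of the terms with $n$ fixed and of those with $t-n$ fixed.

Define
\[
L^+=\sum_{t\geq1}\frac{z^t}t\,\sigma_t|_{[\ell_t,\infty)},\qquad L^-=\sum_{t\geq1}\frac{z^t}t\,\sigma_t|_{(-\infty,\ell_t)},
\]
and put $A=e^{L^+}$, $B=e^{L^-}$ and $\cE=e^{-L^-}$. Since $L^++L^-=-\log(1-z\sigma)$,
\begin{equation}\label{eq:WH}
AB=\sum_{t\geq0}z^t\sigma_t,\qquad(1-z\sigma)A=\cE,\qquad(1-z\sigma)B=e^{-L^+}.
\end{equation}
The series $A$ and $B$ are nonnegative, and $A_0=B_0=\cE_0=\delta_0$. By \eqref{eq:c}, $B_t$ and $\cE_t$ are carried by $(-\infty,\ell_t)$ for $t\geq1$. By \eqref{eq:a} and \eqref{eq:algebra}, the norms $\|e^{\pm L^+}\|_{\theta,\ell}$ are finite for $\frac34<\theta<1$, and the norms $\|e^{\pm L^-}\|_{\theta,\ell}$ are finite for $\theta>1$. By \eqref{eq:WH}, $\|\cE\|_{\theta,\ell}$ is then finite for all $\theta>\frac34$. In particular,
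\[
\Xi(\theta)=\sum_{t\geq0}\hat\cE_t(\theta)
\]
is analytic near $\theta=1$.

\head{Lemma 5.2.} We have $\Xi(1)=0$ and $c_1:=\Xi'(1)>0$. For $\theta>1$,
\[
\sum_t\hat B_t(\theta)=\frac1{\Xi(\theta)},\qquad \lim_{t\to\infty}e^{-\theta\ell_t}\hat B_t(\theta)=\frac{c_0}{(\theta-1)\,\Xi(\theta)}.
\]

\pf For $\theta>1$ we have $\Xi(\theta)=\exp(-\sum_t\hat L^-_t(\theta))$, which gives the first formula. By \eqref{eq:a}, $e^{-\theta\ell_t}\hat L_t^-(\theta)\to c_0/(\theta-1)$. Taking termwise limits in the powers of $L^-$ and summing the exponential series gives the second formula.

Let $H$ be the first positive value of the walk $S$ at $\beta_c$, which exists almost surely. The Spitzer--Baxter identity \cite[XVIII.3]{Feller} states that
\[
-\log\big(1-\E e^{-(\theta-1)H}\big)=\sum_{t\geq1}\frac1t\E\big[e^{-(\theta-1)S_t};S_t>0\big]=\sum_{t\geq1}\frac1t\int_{y<0}e^{\theta y}\sigma_t(dy).
\]
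The last sum differs from $\sum_t\hat L^-_t(\theta)$ by at most $\sum_t\hat L_t^+(\frac78)<\infty$. So $\Xi(\theta)$ is comparable to $1-\E e^{-(\theta-1)H}$. As $\theta\downarrow1$, this tends to zero and is at least $C^{-1}(\theta-1)$. $\square$

Near the transition we need $\hat B_t(\beta)$ when $\beta\downarrow1$ and $t\to\infty$ together. The next lemma takes the place of the ballot theorem. For $1<\beta\leq\frac98$ put
\[
\phi_t=\int_{-\infty}^{\ell_t}(\ell_t-x)e^{\beta x}U_t(x)\,dx,\qquad h_t=\frac1\beta\log\frac{\phi_t}{t+1}.
\]

\head{Lemma 5.3.} This sequence $h$ satisfies \eqref{eq:h} uniformly in $\beta$. As $\beta\downarrow1$ and $t\to\infty$,
\begin{gather}
h_{t+1}-h_t\to0,\qquad h_t-\ell_t\to\infty,\qquad \ell^\beta(t)-h_t\to0,\label{eq:hlimits}\\
e^{-\beta h_t}\hat B_t(\beta)\to1/c_1 .\label{eq:ballot}
\end{gather}

\pf By \eqref{eq:b} and \eqref{eq:c}, $C\phi_{n+s}\geq(n+1)(1+n\wedge s)^{1/2}e^{\beta\ell_n}\phi_s$, which gives \eqref{eq:h}.

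Let $\lambda_t=\int_{-\infty}^{\ell_t}e^{\beta x}U_t(x)dx$. Let $X$ have density $e^{\beta x}U_t(x)/\lambda_t$ on $(-\infty,\ell_t)$, and put $D=\ell_t-X$, so that $\phi_t=\lambda_t\,\E D$. By \eqref{eq:a} and Fatou's lemma,
\[
\eta_t:=e^{-\beta\ell_t}\lambda_t/(t+1)\to\infty .
\]
The density of $D$ at $d$ is at most $C_\epsilon e^{\epsilon d}/\eta_t$. Hence $D\to\infty$ in probability, and $\lambda_t=o(\phi_t)$. Also $\frac12\leq\Prob(D\leq2\E D)\leq C_\epsilon e^{2\epsilon\E D}/\eta_t$ for every $\epsilon$. Since $e^{\beta(h_t-\ell_t)}=\eta_t\,\E D$, we conclude that $h_t-\ell_t$ tends to infinity and is $o(\E D)$.

Now evaluate \eqref{eq:Ubeta} at $x=h_t+b$ with $b$ fixed. The part where $x-y<\ell_t$ equals
\[
\beta^2e^{-\beta x}\big(\phi_t+(x-\ell_t)\lambda_t\big)\sim te^{-b}.
\]
By \eqref{eq:a} the rest is at most $Ct(x-\ell_t)^2e^{-(x-\ell_t)/2}=o(t)$. So $\ell^\beta(t)-h_t\to0$.

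For every $\delta>0$, the event $e^XU_t(X)<e^{-\delta t}$ contributes an exponentially small amount to $\E(1+D)$. Indeed, on the corresponding set $e^{\beta x}U_t(x)\leq\min(e^{-\delta t},e^x(\E N)^t)$, while $\lambda_t\geq e^{-o(t)}$. By Lemma 2.3, for fixed $n$ and $y$,
\begin{equation}\label{eq:R}
R_{n,y}:=U_{t-n}(X-y)/U_t(X)\to e^y
\end{equation}
in probability, and this stays true if the law of $X$ is biased by $D$. Hence $\liminf\phi_{t\pm1}/\phi_t\geq1$, which completes the proof of \eqref{eq:hlimits}.

To prove \eqref{eq:ballot}, we measure the distance behind the curve by
\[
\Theta_t(x)=\log^+\frac{U_t(x)}{U_t(\ell_t)},\qquad\text{and put}\quad\Psi_t=U_t\Theta_t .
\]
This vanishes for $x\geq\ell_t$. By \eqref{eq:a}, $\Theta_t(X)\leq2D+C$. By \eqref{eq:potter}, $|\Theta_t(X)-D|\leq\epsilon D+C$ outside the negligible event above, if $\delta$ is small. Thus $\hat\Psi_t(\beta)\sim\phi_t$.

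Let $\chi_t=\widehat{(\cE\Psi)}_t(\beta)$. We claim that $\chi_t\sim c_1\lambda_t$. The function $(\cE\Psi)_t$ vanishes on $[\ell_t,\infty)$, and $\sum_n\cE_n*U_{t-n}(x)=A_t([x,\infty))$ by \eqref{eq:WH}. Therefore
\begin{equation}\label{eq:chi}
\begin{split}
\frac{\chi_t}{\lambda_t}={}&\sum_{n=1}^t\int\E\Big[R_{n,y}\big(\Theta_{t-n}(X-y)-\Theta_t(X)\big)\Big]\cE_n(dy)\\
&+\frac1{\lambda_t}\int e^{\beta x}A_t([x,\infty))\,\Theta_t(x)\,dx .
\end{split}
\end{equation}
As $A_t([\ell_t-d,\infty))\leq Ce^{7d/8}$, the last term is at most $Ce^{\beta\ell_t}/\lambda_t\to0$.

In the sum we have $a:=\ell_n-y\geq0$. Put $p_n=(n+1)^{-1}(1+n\wedge(t-n))^{-1/2}$. By \eqref{eq:b}, $R_{n,y}\leq Cp_nU_t(X+a)/U_t(X)\leq C$. By \eqref{eq:a},
\[
\E R_{n,y}\leq Cp_n\frac{e^{-\beta a}}{\lambda_t}\int_{-\infty}^{\ell_t+a}e^{\beta x}U_t(x)\,dx\leq Cp_ne^{-0.9a}.
\]
Moreover,
\[
|\Theta_{t-n}(X-y)-\Theta_t(X)|\leq|\log R_{n,y}|+C+\log\tfrac{t+1}{t-n+1}.
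\]
Use $R(1+|\log R|)\leq CR^{0.9}$ for bounded $R$, Jensen's inequality, and $\|\cE\|_{0.81,\ell}<\infty$. They show that the $n$th term of \eqref{eq:chi}, with absolute values inside, is at most $Cp_n^{0.9}(1+\log\frac{t+1}{t-n+1})$. For $n\leq t/2$ this is at most $Cn^{-1.35}$, and the terms with $n>t/2$ add up to $o(1)$. For fixed $n$ and $y$ the expectation in \eqref{eq:chi} tends to $ye^y$, by \eqref{eq:R}, $\Theta_t(X)\to\infty$ and bounded convergence. Hence
\[
\chi_t/\lambda_t\to\sum_n\int ye^y\cE_n(dy)=c_1 ,
\]
as claimed.

From $\Psi=B\,\cE\Psi$ and $z\partial_zB=(z\partial_zL^-)B$ we get
\[
\hat\Psi_t(\beta)=\sum_{n=0}^t\chi_n\hat B_{t-n}(\beta),\qquad t\hat B_t(\beta)=\sum_{n=1}^tn\hat L^-_n(\beta)\hat B_{t-n}(\beta).
\]
Here $n\hat L^-_n(\beta)=\beta\lambda_n-e^{\beta\ell_n}U_n(\ell_n)\sim\lambda_n$. Given $\epsilon>0$, there is thus an $n_0$ with $|\chi_n-c_1n\hat L^-_n(\beta)|\leq\epsilon n\hat L^-_n(\beta)$ for $n\geq n_0$ and $\beta$ near $1$. The terms with $n<n_0$ are $o(\phi_t)$ in both sums, because $B_s\leq\sigma_s$ gives $\hat B_s(\beta)\leq\beta\lambda_s=o(\phi_s)$. Since $B\geq0$, comparing the sums gives $\phi_t\sim c_1t\hat B_t(\beta)$, which is \eqref{eq:ballot}. $\square$

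\section{The position for $\beta>\beta_c$}

Now $\beta>1$ along the sequence. If $\beta_*>1$ we put $h=\ell$, and if $\beta_*=1$ we take $h$ from Lemma 5.3. Fix $\frac34<\theta_-<1<\theta_+<(1+\kappa)\theta_-$, with $\theta_+<\beta_*$ in the first case. Let $w=w_{\beta_c}$ and
\[
u=\sum_{t\geq0}z^tu_t,\qquad r=\sum_{t\geq1}z^t\,\cR u_{t-1},\qquad J=Bu_0 .
\]
Let $J^+_t$ and $J^-_t$ be the restrictions of $J_t$ to $[h_t,\infty)$ and $(-\infty,h_t)$. Then
\begin{equation}\label{eq:J}
\|J^+\|_{\theta_-,h}+\|J^-\|_{\theta_+,h}\leq C .
\end{equation}
If $\beta_*>1$, this holds because $\|J\|_{\theta_+,\ell}\leq C$ by \eqref{eq:algebra}. If $\beta_*=1$, it holds because $J_t(x)\leq\hat B_t(\beta)e^{-\beta x}\leq Ce^{-\beta(x-h_t)}$ for all $t$, by \eqref{eq:ballot}.

\head{Lemma 6.1.} We have $\|u\|_{\theta_-,h}\leq C$ and $m^\beta(t)\leq h_t+C$. Also $\|r\|_{\theta,h}\leq C$ for $\theta\in[\theta_-,\theta_+]$.

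\pf Let $h'_t=\max_{s\leq t}(h_s+\ell_{t-s})$. Then $h_t\leq h'_t\leq h_t+C$ by \eqref{eq:h}, and $h'_{n+s}\geq\ell_n+h'_s$ by \eqref{eq:c}. Let $\tilde J_t$ equal $J_t$ on $[h'_t,\infty)$ and $1$ elsewhere, and put $W=A\tilde J\geq\tilde J$. By \eqref{eq:WH},
\[
(1-z\sigma)W=u_0+\cE(\tilde J-J),
\]
and the $t$th coefficient of the last term vanishes on $[h'_t,\infty)$. On that half-line we thus have $W_t=\sigma*W_{t-1}$ if $t\geq1$ and $W_t=u_0$ if $t=0$. Elsewhere $W_t\geq1$.

Since $u_t\leq\min(1,\sigma*u_{t-1})$, induction gives $u\leq W$. The first bound follows from \eqref{eq:algebra} and \eqref{eq:J}. By monotonicity, $u_t(x)\leq Ce^{-\theta_-(x-h_t)}$. This gives the second bound, and with \eqref{eq:sink} the third. $\square$

The recursion says that $(1-z\sigma)u=u_0-r$. Multiplying by $B$, we get
\[
e^{-L^+}u-J^+=J^--Br .
\]
The left side is bounded in the norm with exponent $\theta_-$, and the right side in the norm with exponent $\theta_+$. Hence
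\begin{equation}\label{eq:key}
\big|e^{-\theta h_t}\big(\hat J^-_t(\theta)-\widehat{(Br)}_t(\theta)\big)\big|\leq C\qquad\text{uniformly in }\theta\in(1,\theta_+].
\end{equation}
The limits of the two terms are singular at $\theta=1$. By \eqref{eq:key} the singularities must cancel, and this determines the position.

Pass to a subsequence along which $e^{m^\beta(t)-h_t}\to Q\in[0,\infty)$. By Theorem 3.1, Lemma 3.2 and \eqref{eq:sink}, for fixed $n$ and $\theta\in(1,\theta_+]$,
\begin{equation}\label{eq:r}
e^{-\theta h_t}\hat r_{t-n}(\theta)\to Q^\theta\Gamma(\theta),\qquad\Gamma(\theta)=\int e^{\theta x}\cR(1-w)(x)\,dx .
\end{equation}
The function $\Gamma$ is continuous at $1$, and $\Gamma(1)=\gamma(1)$.

\head{Theorem 6.2.} If $\beta_*=1$, then $m^\beta(t)-\ell^\beta(t)\to-\log\gamma(1)$.

\pf Recall that $B_t$ is carried by $(-\infty,\ell_t)$, that $h_t-\ell_t\to\infty$, and that $u_0(x)\sim e^{-\beta x}$ as $x\to\infty$. By \eqref{eq:ballot}, $J_t(h_t+y)\to e^{-y}/c_1$ for every $y$.

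In $Br$ we take termwise limits. The terms containing $r_s$ with $s$ fixed tend to zero, since $h_t-\ell_t\to\infty$. By \eqref{eq:r} and Lemma 5.2, \eqref{eq:key} becomes
\[
\Big|\frac1{c_1(\theta-1)}-\frac{Q^\theta\Gamma(\theta)}{\Xi(\theta)}\Big|\leq C .
\]
Multiply by $\theta-1$ and let $\theta\downarrow1$. As $\Xi(\theta)\sim c_1(\theta-1)$, we find $Q\Gamma(1)=1$. Now use $\ell^\beta(t)-h_t\to0$. $\square$

\head{Theorem 6.3.} If $\beta_*>1$, then $m^\beta(t)-\ell^\beta(t)$ has a finite limit which depends only on $\beta_*$.

\pf By \eqref{eq:Ubeta} and \eqref{eq:a}, $U_t^\beta(\ell_t+y)/t\to c_0e^{-y}(1-1/\beta_*)^{-2}$, so $\ell^\beta(t)-\ell_t$ converges. It remains to show that $Q$ is positive and depends only on $\beta_*$.

Let $\cF(\theta)=\hat u_0(\theta)-\sum_{s\geq1}\hat r_s(\theta)$, evaluated at $\beta=\beta_*$. By Lemma 6.1 it is analytic near $1$. For fixed $s$, the functions $u_s$ converge almost everywhere as $\beta\to\beta_*$, so each term of this series converges too.

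As $\|J^+\|_{\theta_+,\ell}\leq C$, we may replace $J^-$ by $J$ in \eqref{eq:key}. Termwise limits in $J-Br=B(u_0-r)$ then give
\[
\Big|\frac{c_0\,\cF(\theta)}{\theta-1}-Q^\theta\Gamma(\theta)\Big|\leq C\,\Xi(\theta).
\]
Letting $\theta\downarrow1$, we find $\cF(1)=0$ and $Q=c_0\cF'(1)/\Gamma(1)$.

To see that $\cF'(1)>0$, fix $\beta=\beta_*$ and write $m_t=m^\beta(t)$, $v_t=e^xu_t$ and $g_t=e^xr_t$. Then $v_t(x)=\E v_{t-1}(x+\xi)-g_t(x)$. Since $\E\xi\geq0$, for all $b$ and $t$
\begin{equation}\label{eq:pos}
\cF'(1)=\cF'(1)-b\cF(1)\geq\int(x-b)v_t\,dx-\sum_{s>t}\int(x-b)g_s\,dx .
\end{equation}
Choose $R$ with $\int(y-R)e^y\cR(1-w)(y)dy<0$. As in \eqref{eq:r}, $\int(x-m_s-R)g_s\,dx<0$ for all large $s$. By Lemma 6.1, $m_s\to-\infty$, so there are arbitrarily large $t$ with $m_s\leq m_t$ for all $s>t$. For these $t$, \eqref{eq:pos} with $b=m_t+R$ gives
\[
\cF'(1)\geq e^{m_t}\int(y-R)e^yu_t(m_t+y)\,dy .
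\]
The part of the integral over $y<R$ is bounded. The rest tends to infinity by Fatou's lemma, because $e^y(1-w(y))$ is positive and nondecreasing. So $\cF'(1)>0$. $\square$

The limits in Theorems 4.1 and 6.2 agree at $\beta_*=\beta_c$. Together with Theorems 3.1 and 6.3, this proves Theorem 1.1.

\section{Concluding remarks}

Let us first spell out the theorem at a fixed temperature. For $\beta\leq\beta_c$,
\[
m^\beta(t)=c(\beta)t+\frac1\beta\log\frac{\E S_t^+}{\gamma(\beta)\,t}+o(1).
\]
For $\beta>\beta_c$, the mean number of paths of length $t$ with energy at most $-m^\beta(t)$ is asymptotic to a positive constant times $t$. For Gaussian potentials these statements give \eqref{eq:Webb}, with each $O(1)$ replaced by a convergent sequence. For every finite $\beta$, convergence of the Laplace transforms shows that $e^{-\beta\ell^\beta(t)}\cZ_\beta(t)$ converges in law to a finite limit which is positive with probability $1-q$.

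The uniformity in $\beta$ describes the critical window. Let $S$ be the walk at $\beta_c$. Suppose that $S_t/a_t\to\Sigma$ in law and $\E S_t^+/a_t\to\E\Sigma^+\in(0,\infty)$, so that $C^{-1}\sqrt t\leq a_t\leq Ct$. We have
\[
U_t^\beta(c(\beta_c)t+x)=e^{-\beta_cx}\,\E\big[e^{\beta_c(x+S_t)}\psi(\beta(x+S_t))\big].
\]
Evaluating this at $x=O(\log t)$, we find for $\beta=\beta_c+\tau/a_t$ with $\tau\geq0$
\[
m^\beta(t)=c(\beta_c)t+\frac1{\beta_c}\log\Big(\frac{\beta_ca_t}t\,\E\big[\Sigma^+e^{-\tau\Sigma}\big]\Big)+\cC(\beta_c)+o(1).
\]
For Gaussian $\Sigma$ this is the crossover found by Pain \cite{Pain}. The same formula covers stable $\Sigma$. It also covers every first order transition, where $a_t=t$ and $\Sigma=\E\xi$ is constant.

Finally we comment on the hypotheses. Suppose that $\Lambda=\infty$ on $(0,\infty)$, and let $\Lambda_L$ correspond to the potentials $\max(V_i,-L)$. For each $c$ and $L>c$, the sets $\{\theta\geq0:\Lambda_L(\theta)\leq c\theta\}$ are compact and decrease to the empty set, so they are eventually empty. The Hammersley--Kingman--Biggins theorem for the truncated potentials then gives $m^\beta(t)/t\to\infty$. But if $G_t^\beta(\cdot+m^\beta(t))$ had a limit tending to $1$ at $+\infty$, the recursion would bound $m^\beta(t+1)-m^\beta(t)$ from above. So for \eqref{eq:DS}, Theorem 1.1 covers every density for which convergence to a wave is possible.

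For general branching random walks, some condition like (H3) is needed as well. If $\E\cZ_\beta(1)\log^+\cZ_\beta(1)=\infty$ for some $\beta<\beta_c$, then $m^\beta(t)-c(\beta)t\to-\infty$ by \cite{B77}, while $\ell^\beta(t)-c(\beta)t$ converges. We have not determined the weakest such condition, and our proof gives no rate of convergence in \eqref{eq:main}.

\begin{thebibliography}{99}
\bibitem{ABR} L. Addario-Berry and B. Reed, Minima in branching random walks, \emph{Ann. Probab.} 37 (2009), 1044--1079.
\bibitem{Aidekon} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{AS} E. A\"id\'ekon and Z. Shi, The Seneta--Heyde scaling for the branching random walk, \emph{Ann. Probab.} 42 (2014), 959--993.
\bibitem{AO} T. Alberts and M. Ortgiese, The near-critical scaling window for directed polymers on disordered trees, \emph{Electron. J. Probab.} 18 (2013).
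\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners, The functional equation of the smoothing transform, \emph{Ann. Probab.} 40 (2012), 2069--2105.
\bibitem{Bachmann} M. Bachmann, Limit theorems for the minimal position in a branching random walk with independent logconcave displacements, \emph{Adv. in Appl. Probab.} 32 (2000), 159--176.
\bibitem{BHM} J. Barral, Y. Hu and T. Madaule, The minimum of a branching random walk outside the boundary case, \emph{Bernoulli} 24 (2018), 801--841.
\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, \emph{EPL} 122 (2018), 10001.
\bibitem{B76} J. D. Biggins, The first- and last-birth problems for a multitype age-dependent branching process, \emph{Adv. in Appl. Probab.} 8 (1976), 446--459.
\bibitem{B77} J. D. Biggins, Martingale convergence in the branching random walk, \emph{J. Appl. Probab.} 14 (1977), 25--37.
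\bibitem{BM} P. Boutaud and P. Maillard, Seneta-Heyde norming for branching random walks with $\alpha$-stable spine, arXiv:2004.03393.
\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.
\bibitem{BZ} M. Bramson and O. Zeitouni, Tightness for a family of recursion equations, \emph{Ann. Probab.} 37 (2009), 615--653.
\bibitem{CH} X. Chen and H. Hou, Minimum and extremal process for a branching random walk outside the boundary case, arXiv:2601.07129.
\bibitem{CNW} J. Chover, P. Ney and S. Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.
\bibitem{DS} B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, \emph{J. Stat. Phys.} 51 (1988), 817--840.
\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
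\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Gerl} P. Gerl, Wahrscheinlichkeitsma\ss e auf diskreten Gruppen, \emph{Arch. Math.} 31 (1978), 611--619.
\bibitem{HLZ} H. He, J. Liu and M. Zhang, On Seneta--Heyde scaling for a stable branching random walk, \emph{Adv. in Appl. Probab.} 50 (2018), 565--599.
\bibitem{KO} J. F. C. Kingman and S. Orey, Ratio limit theorems for Markov chains, \emph{Proc. Amer. Math. Soc.} 15 (1964), 907--910.
\bibitem{Madaule} T. Madaule, Convergence in law for the branching random walk seen from its tip, \emph{J. Theoret. Probab.} 30 (2017), 27--63.
\bibitem{Pain} M. Pain, The near-critical Gibbs measure of the branching random walk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1622--1666.
\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
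\bibitem{Spitzer} F. Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.
\bibitem{Webb} C. Webb, Exact asymptotics of the freezing transition of a logarithmically correlated random energy model, \emph{J. Stat. Phys.} 145 (2011), 1595--1619.
\end{thebibliography}

\end{document}
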